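\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}

\title{Laminar Matroid Secretary: Greedy by Leaving One Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof that the greedy algorithm of Huang, Parsaeian, and Zhu (2024) is $4.75$ probability-competitive for the Laminar Matroid Secretary Problem.
The proof uses no dummy elements, Poisson processes, or computer calculations, and it also recovers the tight ratio $\frac{1}{1-\ln 2} \approx 3.26$ of B\'erczi, Livanos, Soto, and Verdugo (2025).
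\end{abstract}

\section{Introduction}

The Secretary Problem is a basic model of irrevocable choice under uncertainty.
Candidates appear in random order, each must be accepted or dismissed on the spot, and we hope to end up with the best one.
Watching a $\frac1e$ fraction of the candidates and then accepting the next record succeeds with probability about $\frac1e$, which is asymptotically optimal~\cite{Dynkin}.

In the Matroid Secretary Problem of Babaioff, Immorlica, and Kleinberg~\cite{BIK}, the candidates are the weighted elements of a matroid, and we may accept any independent set of them.
An algorithm is \emph{$\alpha$-competitive} if its expected weight is at least $\frac{1}{\alpha}$ times the offline optimum.
It is \emph{$\alpha$ probability-competitive} if it accepts each element of the offline optimum with probability at least $\frac{1}{\alpha}$, which is a stronger requirement.
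Singla~\cite{Singla} recently obtained ratio $4$ for all matroids, and Huang~\cite{Huang} obtained the optimal ratio $e$; see also Abdi et al.~\cite{Abdi}.
Those results use other algorithms and do not give a guarantee for the greedy rule studied here.

Our subject is the Laminar Matroid Secretary Problem, in which the constraints are capacities on a family of nested or disjoint sets.
The first constant ratio for it is due to Im and Wang~\cite{IW}.
Later work reached $3\sqrt3 e$ (Jaillet, Soto, and Zenklusen~\cite{JSZ}), $9.6$ (Ma, Tang, and Wang~\cite{MTW}), and $3\sqrt3$ (Soto, Turkieltaub, and Verdugo~\cite{STV}).
Huang, Parsaeian, and Zhu~\cite{HPZ} then proved that a greedy algorithm is $4.75$ probability-competitive.
They pad the instance with infinitely many dummy elements, derive a Gamma distribution for each capacity, take a union bound, and evaluate $3000$ terms of the resulting series by computer.

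The work closest to ours is that of B\'erczi, Livanos, Soto, and Verdugo~\cite{BLSV}, who showed that the exact ratio of the same algorithm, with the best threshold, is $\frac{1}{1-\ln 2}$.
They also pad the instance, so that the arrivals that improve the current optimum form a Poisson process in logarithmic time.
They label these arrivals, count the sequences of labels that guarantee success, and obtain a formula for each rank, whose limit gives the ratio.
Ortiz-Angel and Soto~\cite{OS} use the same framework for a multiple-choice version of the problem.

This paper reproves the theorem of Huang et al., with the constant of B\'erczi et al., by a more direct argument.
From B\'erczi et al.\ we borrow the idea of labeling elements along the chain of constraints that contain a fixed optimal element, so that its rejection forces $x$ labels to be at most $x$, for some $x \ge 1$.
We then depart from their proof in two ways.
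First, we label \emph{every} arrival, improving or not.
The labels are then independent because they encode a random permutation, which removes the padding and the Poisson process.
Second, we observe that the bad event is the one in Simes' inequality from multiple hypothesis testing~\cite{Simes,HL}.
The standard leave-one-out proof of that inequality takes a few lines, and it replaces the counting, the formula for each rank, and the limit.

\section{Preliminaries}

We abbreviate $S \cup \{e\}$ and $S \setminus \{e\}$ to $S+e$ and $S-e$, and write $[j] = \{1, \dots, j\}$.

\begin{definition}
A family $\mathcal F$ of subsets of a finite set $E$ is \emph{laminar} if any two of its members that intersect are nested.
Given non-negative integer capacities $c(B)$ for $B \in \mathcal F$, call $I \subseteq E$ \emph{independent} if $|I \cap B| \le c(B)$ for all $B \in \mathcal F$.
The independent sets form a \emph{laminar matroid}.
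\end{definition}

Weights are positive and, after breaking ties in a fixed way, distinct.
Let $\OPT(S)$ be the heaviest independent subset of $S \subseteq E$, and let $\OPT = \OPT(E)$.
We need two textbook facts about matroids~\cite{Oxley}.
The first is the augmentation property: an independent set can be enlarged by some element of any larger independent set.
The second is that $\OPT(S)$ is found by scanning $S$ from heaviest to lightest and keeping each element that preserves independence.
They have the following folklore consequence.

\begin{lemma}\label{lem:restriction}
For every $S \subseteq E$, we have $\OPT \cap S \subseteq \OPT(S)$.
\end{lemma}

\begin{proof}
Let $e \in \OPT \cap S$, and let $H$ be the set of elements of $E$ heavier than $e$.
On reaching $e$, the scan of $E$ holds a maximal independent subset $G$ of $H$, and $G+e$ is independent.
On reaching $e$, the scan of $S$ holds an independent subset of $H$, which we extend to a maximal independent subset $G'$ of $H$.
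By augmentation $|G'| = |G|$, so $G'$ can be enlarged by an element of $G+e$.
By maximality this element is $e$.
Thus $G'+e$ is independent, and the scan of $S$ keeps $e$.
\end{proof}

\section{Greedy Algorithm}

As in~\cite{HPZ}, the elements have independent arrival times, each uniform on $[0,1]$.
An algorithm that only sees a random order of $n = |E|$ elements can produce such times itself, by sorting $n$ uniform samples.
The times are distinct with probability one.
Let $E(t)$ be the set of elements that have arrived by time $t$, including time $t$ itself.

Algorithm~\ref{alg:greedy} is the algorithm of Huang et al., unchanged.
It only observes until a threshold time $t_0$.
After that, it takes each arrival that enters the current optimum, provided that there is room for it.

\begin{algorithm}[ht]
\caption{Greedy~\cite{HPZ}}\label{alg:greedy}
$\ALG \gets \varnothing$\;
\ForEach{element $e$, at its arrival time $t$,}{
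  \If{$t > t_0$, and $e \in \OPT(E(t))$, and $\ALG + e$ is independent}{
    $\ALG \gets \ALG + e$\;
  }
}
\end{algorithm}

Testing an arrival against the current optimum has a longer history.
For example, Kesselheim et al.~\cite{KRTV} use this test for weighted bipartite matching.

\section{Competitive Analysis}

\begin{theorem}\label{thm:main}
For every laminar matroid and every $0 < t_0 < 1$, Algorithm~\ref{alg:greedy} selects each element of $\OPT$ with probability at least
\[
  2(1-t_0) + \ln t_0 ~.
\]
In particular, it is $4.75$ probability-competitive when $t_0 = 0.7$.
\end{theorem}

\begin{proof}
Fix $e^* \in \OPT$ and condition on its arrival time $t^* > t_0$.
We will show that $e^*$ is rejected with probability at most $\ln \frac{t^*}{t_0}$.

Name the other $m = n-1$ elements $e_1, \dots, e_m$ in order of arrival, and let $s_1 < \dots < s_m$ be their arrival times.
Put
\[
  S_j = \{e_1, \dots, e_j\}
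  \qquad\text{and}\qquad
  J = \{\, j \in [m] : t_0 < s_j < t^* \,\} ~.
\]
By symmetry, $(e_1, \dots, e_m)$ is a uniformly random ordering of $E - e^*$.
It is independent of $(s_1, \dots, s_m)$, and hence of $J$.

We first give each arrival a label.
The members of $\mathcal F$ that contain $e^*$ form a chain $B_1 \subset \dots \subset B_k$.
Fix a \emph{reference order} of $E$ in which every $B_i$ is a prefix: start with $B_1$, continue with $B_2 \setminus B_1$, and so on.
The \emph{list} of a set $S$ consists of $\OPT(S)$ followed by $S \setminus \OPT(S)$, each part written in the reference order.
It depends only on the set $S$, not on the arrival order.
Define the label
\[
  \ell_j = \text{the position of $e_j$ in the list of $S_j$} ~.
\]

Suppose that $e^*$ is rejected.
Lemma~\ref{lem:restriction} gives $e^* \in \OPT(E(t^*))$, so some $B_i$ must already contain $c(B_i)$ selected elements.
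Here $c(B_i) \ge 1$, because $\{e^*\}$ is independent.
Each of these selected elements is an $e_j$ with $j \in J$, and it belongs to $\OPT(E(s_j)) = \OPT(S_j)$.
Since $\OPT(S_j) \cap B_i$ is a prefix of the list of $S_j$, its label satisfies
\[
  \ell_j \le |\OPT(S_j) \cap B_i| \le c(B_i) ~.
\]
Taking $x = c(B_i)$, we see that the rejection of $e^*$ implies the following event:
\begin{equation}\label{eq:bad}
  \text{for some integer $x \ge 1$, at least $x$ indices $j \in J$ have $\ell_j \le x$.}
\end{equation}

Two lemmas bound the probability of this event.
The first is a variant of the classical independence of relative ranks~\cite{Renyi}.
The second is a discrete form of the weighted Simes inequality~\cite{Simes,HL}.
We prove it by the leave-one-out argument familiar from the study of false discovery rates (see, e.g.,~\cite{BY,FZ}).

\begin{lemma}\label{lem:labels}
The labels $\ell_1, \dots, \ell_m$ are independent, and $\ell_j$ is uniform on $[j]$.
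\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
The ordering can be read off from the labels, backwards.
We know $S_m = E - e^*$.
Given $S_j$, the element $e_j$ is entry number $\ell_j$ of its list, and $S_{j-1} = S_j - e_j$.
So the map from the $m!$ orderings to the $m!$ label vectors in $[1] \times \dots \times [m]$ is injective, and therefore bijective.
Hence the label vector is uniform on this product.
\end{proof}

\begin{lemma}\label{lem:simes}
For any fixed $J \subseteq [m]$, event~\eqref{eq:bad} has probability at most $\sum_{j \in J} \frac1j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:simes}]
Let $X$ be the largest integer $x \ge 0$ such that at least $x$ indices $j \in J$ have $\ell_j \le x$.
Event~\eqref{eq:bad} says that $X \ge 1$.
For $j \in J$, let $X_j$ be the value that $X$ takes when $\ell_j$ is replaced by $1$.
Then $X_j \ge 1$.
Moreover, $X_j$ is a function of the other labels, so it is independent of $\ell_j$ by Lemma~\ref{lem:labels}.

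If $\ell_j \le X$, then $X_j = X$, because the replacement does not change the number of labels that are at most $x$, for any $x \ge X$.
At least $X$ indices $j \in J$ have $\ell_j \le X$, and therefore
\[
  \mathbf 1[X \ge 1] ~\le~ \sum_{j \in J} \frac{\mathbf 1[\ell_j \le X_j]}{X_j} ~.
\]
Given $X_j$, the event $\ell_j \le X_j$ has probability at most $X_j / j$.
So the term indexed by $j$ has expectation at most $\frac1j$.
\end{proof}

It remains to average over the arrival times.
The labels are functions of the ordering, so they are independent of $J$, and we may apply Lemma~\ref{lem:simes} conditionally on $J$.
The $j$-th smallest of $m$ uniform times has density $j \binom{m}{j} s^{j-1} (1-s)^{m-j}$.
By the binomial theorem,
\[
  \Pr[\, e^* \text{ is rejected} \mid t^* \,]
  ~\le~ \sum_{j=1}^m \frac{\Pr[\, t_0 < s_j < t^* \,]}{j}
  ~=~ \int_{t_0}^{t^*} \sum_{j=1}^m \binom{m}{j} s^{j} (1-s)^{m-j} \, \frac{\mathrm{d}s}{s}
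  ~\le~ \ln \frac{t^*}{t_0} ~.
\]
Integrating over $t^*$ gives
\[
  \Pr[\, e^* \in \ALG \,]
  ~\ge~ \int_{t_0}^1 \Big( 1 - \ln \frac{t^*}{t_0} \Big) \, \mathrm{d}t^*
  ~=~ 2(1-t_0) + \ln t_0 ~.
\]
For $t_0 = 0.7$ this equals $0.6 - \ln \frac{10}{7} \approx 0.243$.
To confirm the claimed ratio by hand, note that $e^{3/8} > 1 + \frac38 + \frac{9}{128} > \frac{10}{7}$, so the bound exceeds $0.6 - \frac38 = 0.225 > \frac{1}{4.75}$.
\end{proof}

\section{Conclusion}

Three remarks are in order.
First, the bound of Theorem~\ref{thm:main} is largest at $t_0 = \frac12$, where it equals $1 - \ln 2$.
B\'erczi et al.~\cite{BLSV} obtained this value and showed that no threshold does better for Algorithm~\ref{alg:greedy}, so the shorter proof loses nothing in the worst case.
Their analysis does give sharper bounds for each fixed rank, which we have not tried to reproduce.

Further, continuous time is needed only for the final averaging.
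Suppose that the algorithm instead skips exactly the first $h$ of the $n$ elements.
If $e^*$ arrives in position $i > h$, then $J = \{h+1, \dots, i-1\}$, and the same two lemmas show that $e^*$ is selected with probability at least $1 - \sum_{j=h+1}^{i-1} \frac1j$.

Finally, the proof uses laminarity only to find one order in which all constraints containing $e^*$ are prefixes.
It uses the weights only through comparisons, so the guarantee holds in the ordinal model of Soto et al.~\cite{STV}, as do those of~\cite{HPZ,BLSV}.

\begin{thebibliography}{99}

\bibitem{Abdi}
Hamed Abdi, Kiarash Banihashem, MohammadTaghi Hajiaghayi, Zhiyi Huang, Danny Mittal, and Sahil Singla.
As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet.
arXiv:2611.08869, 2026.

\bibitem{BIK}
Moshe Babaioff, Nicole Immorlica, and Robert Kleinberg.
Matroids, secretary problems, and online mechanisms.
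In \emph{SODA}, pages 434--443, 2007.

\bibitem{BY}
Yoav Benjamini and Daniel Yekutieli.
The control of the false discovery rate in multiple testing under dependency.
\emph{Ann. Statist.}, 29(4):1165--1188, 2001.

\bibitem{BLSV}
Krist\'of B\'erczi, Vasilis Livanos, Jos\'e A. Soto, and Victor Verdugo.
Matroid secretary via labeling schemes.
In \emph{IPCO}, 2025. arXiv:2411.12069.

\bibitem{Dynkin}
Evgenii B. Dynkin.
Optimal choice of the stopping moment of a Markov process.
\emph{Doklady Akademii Nauk}, 150:238--240, 1963.

\bibitem{FZ}
Jos\'e A. Ferreira and Aeilko H. Zwinderman.
On the Benjamini--Hochberg method.
\emph{Ann. Statist.}, 34(4):1827--1849, 2006.

\bibitem{HL}
Yosef Hochberg and Uri Liberman.
An extended Simes' test.
\emph{Statist. Probab. Lett.}, 21(2):101--105, 1994.

\bibitem{Huang}
Zhiyi Huang.
Settling the matroid secretary problem.
arXiv:2609.30421, 2026.

\bibitem{HPZ}
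Zhiyi Huang, Zahra Parsaeian, and Zixuan Zhu.
Laminar matroid secretary: Greedy strikes back.
In \emph{ESA}, LIPIcs 308, pages 73:1--73:8, 2024. arXiv:2308.09880.

\bibitem{IW}
Sungjin Im and Yajun Wang.
Secretary problems: Laminar matroid and interval scheduling.
In \emph{SODA}, pages 1265--1274, 2011.

\bibitem{JSZ}
Patrick Jaillet, Jos\'e A. Soto, and Rico Zenklusen.
Advances on matroid secretary problems: Free order model and laminar case.
In \emph{IPCO}, pages 254--265, 2013.

\bibitem{KRTV}
Thomas Kesselheim, Klaus Radke, Andreas T\"onnis, and Berthold V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
In \emph{ESA}, pages 589--600, 2013.

\bibitem{MTW}
Tengyu Ma, Bo Tang, and Yajun Wang.
The simulated greedy algorithm for several submodular matroid secretary problems.
\emph{Theory Comput. Syst.}, 58(4):681--706, 2016.

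\bibitem{OS}
Mat\'ias Ortiz-Angel and Jos\'e A. Soto.
The multiple-choice matroid secretary problem.
arXiv:2607.15407, 2026.

\bibitem{Oxley}
James G. Oxley.
\emph{Matroid Theory}.
Oxford University Press, 2006.

\bibitem{Renyi}
Alfr\'ed R\'enyi.
Th\'eorie des \'el\'ements saillants d'une suite d'observations.
\emph{Ann. Fac. Sci. Univ. Clermont-Ferrand}, 8:7--13, 1962.

\bibitem{Simes}
R. John Simes.
An improved Bonferroni procedure for multiple tests of significance.
\emph{Biometrika}, 73(3):751--754, 1986.

\bibitem{Singla}
Sahil Singla.
The matroid secretary conjecture is true.
arXiv:2609.14555, 2026.

\bibitem{STV}
Jos\'e A. Soto, Abner Turkieltaub, and Victor Verdugo.
Strong algorithms for the ordinal matroid secretary problem.
\emph{Math. Oper. Res.}, 46(2):642--673, 2021.

\end{thebibliography}

\end{document}
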